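\documentclass[11pt,leqno,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}

\title{Truthful Matching with Non-Separable Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider welfare maximization in auctions of heterogeneous items with interdependent values. Each bidder holds a private real-valued signal, and her value for each item is a function of all the signals that is submodular over signals (SOS). Eden, Feldman, Fiat, Goldner and Karlin (EC 2019) gave a truthful constant-factor approximation under the additional assumption that the valuations are separable. They left open whether this assumption can be removed, even for unit-demand bidders with single-dimensional signals. Without it, the best known ratio is $k+3$, where $k$ is the number of possible signals of a bidder.

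We settle this case. We give a prior-free mechanism that is universally ex-post incentive compatible and individually rational, and whose approximation ratio is an absolute constant for any numbers of bidders, items and signals. The guarantee holds for all weighted matroid-rank valuations, and becomes $O(d^3)$ when each bidder is constrained by $d$ matroids.

The mechanism runs a greedy algorithm on a random sample of the bidders, and we analyze this run by the coloring method that Kaplan, Naori and Raz developed for online matching. The run gives every remaining bidder shortlists of items before her signal is read. Each item is then priced by a new single-item auction, which guarantees its winner enough surplus to pay for the risk that she prefers another item.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study truthful auctions for several different items when the value of a bidder depends on information held by her competitors. In the model of Milgrom and Weber~\cite{MW82}, each bidder has a private \emph{signal}, and values are publicly known functions of the entire signal profile. For example, each buyer in a housing market may hold one assessment of the local economy, and each house is affected by these assessments in its own way. With arbitrary valuation functions, no truthful mechanism does better in the worst case than serving a random bidder, even when there is one item~\cite{EFFG18}. Some assumption on the valuations is therefore needed.

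Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK} proposed submodularity over signals (SOS): a signal matters less when the other signals are higher. Under this assumption they obtained a $4$-approximation in all single-parameter downward-closed settings. For heterogeneous items they obtained the same ratio under a second assumption, \emph{separability}. It requires every value to be the sum of a term that depends only on the bidder's own signal and a term that depends only on the other signals. This excludes basic SOS functions such as the maximum of the signals, or the square root of their sum. Eden et al.\ asked whether separability is necessary for a constant approximation, and pointed out that the question is open even for single-dimensional signals and for unit-demand bidders.

Separability is useful because it lets the mechanism cancel the influence of the other signals through the payments. Without it, the item that a bidder prefers at given prices depends on what the others report. Even selling the items sequentially at fixed prices is then not truthful: a late bidder can change her report so as to steer an early bidder away from an item that she wants.

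In this paper we show that separability is not needed for unit-demand bidders with single-dimensional signals. Our starting point comes from online matching. Kaplan, Naori and Raz~\cite{KNR} analyze an algorithm that runs greedy on a random sample of vertices, and gives each other vertex the candidate edge it would have received had it been in the sample. They expose the sample gradually, so that the candidate edge of a vertex is fixed before the coin that decides whether it is sampled. This structure suits interdependent values, since bidders outside the sample have no influence on one another's candidates.

\subsection{Our Contribution}

We give a prior-free, universally truthful mechanism with approximation ratio $27648$ for unit-demand bidders with single-dimensional signals and arbitrary monotone SOS item values. The signal sets may be infinite, and we assume neither continuity nor any form of single crossing. We have not optimized the constant. To our knowledge, the best previous guarantees are those of~\cite{EFFGK}: $k+3$ when each signal takes $k$ values, and $2\log k+4$ under a stronger condition called strong-SOS. For unbounded signal sets, we know only of trivial bounds that grow with the number of bidders or items, even for mechanisms that are truthful only in expectation.

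The same ratio holds for weighted matroid-rank valuations, where each bidder has her own matroid on the items. This class includes additive bidders and bidders who want at most a given number of items. For bidders constrained by the intersection of $d$ matroids, we obtain the ratio $256(2d+1)(d+5)^2$. The bounds of~\cite{EFFGK} apply to arbitrary combinatorial valuations, and we improve them only for these classes.

The mechanism offers each bidder personal item prices that do not depend on her report. The prices are chosen so that at most one bidder has a positive surplus for any given item. Hence, all bidders can be given their favorite bundles without conflict. The difficulty is that an item is wasted whenever the only bidder who can afford it prefers something else. We control this waste in two steps.

First, we use greedy on a sample to limit the items for which a bidder competes. We cannot use her actual candidate items, as they depend on her report. Instead, for each power of two $\ell$, we list the available items whose values would be the first to reach $\ell$ as her signal grows. We show that these shortlists retain a constant fraction of the optimal welfare.

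Second, we design a single-item auction with a guarantee on the surplus of the winner. Such a guarantee is needed because a bidder with a tiny surplus for a valuable item will give it up for a nearly worthless one. In our auction, each bidder draws a random margin $z$ and must beat a reserve by this margin. When she is examined, only an $O(z^2)$ fraction of the signals is still unread, so the error in her estimated value is typically smaller than her margin. The resulting guarantee is quadratic in the surplus, which makes the waste summable over the unboundedly many levels $\ell$.

\subsection{Related Work}

Jehiel and Moldovanu~\cite{JM01} proved strong impossibility results for exact efficiency with interdependent values. Eden et al.~\cite{EFFG18} studied approximate efficiency under a relaxation of the single-crossing condition. For SOS valuations, Eden et al.~\cite{EFFGK} proved the results described above and a lower bound of $2$. We use their idea of excluding a random half of the bidders and estimating values from the signals of this half.

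Much of the subsequent work concerns a single item. Amer and Talgam-Cohen~\cite{AT21} obtained the ratio $2$ for binary signals, and Lu, Sun and Zhou~\cite{LSZ22} obtained $3.315$ for general signals. Very recently, Feldman~\cite{Fel26} showed that the optimal ratio of universally truthful mechanisms is $3$. Loiseau, Mauras and Xu~\cite{LMX26} studied the computational complexity of auctions with interdependence.

Another line of work lets the valuation functions be private as well~\cite{EGZ22,EFGMM23,EFMM24}. It treats settings in which a bidder is either served or not. The closest to our single-item auction is the eating mechanism of Eden, Feldman, Mauras and Mohan~\cite{EFMM24}. There, the winning probability of a bidder grows gradually above a clearing level, and her rivals are evaluated with her signal set to zero. We borrow both features. Our auction differs in its quadratic clearing condition, in tying the margin to the number of unread signals, and in its surplus guarantee. Evaluating a bidder on the signals of those who precede her also appears in work on online selection and allocation with interdependent values~\cite{MMR24,FMMR25}.

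The greedy-based online matching algorithm is due to Korula and P\'al~\cite{KP09}. Kaplan et al.~\cite{KNR} gave its tight analysis, and showed that greedy on a sample of rate $p$ obtains a $p/(1+p)$ fraction of the optimum. Lemmas~\ref{lem:greedy} and~\ref{lem:blue} are counterparts of their two main steps, for $p=1/2$. Our greedy run processes one bidder at a time and raises item thresholds, in the manner of the greedy algorithms for combinatorial auctions in~\cite{LLN06,DNS10}. The exchange argument in Lemma~\ref{lem:waste} is a variant of the standard bound on the sum of the thresholds of an independent set (see, e.g.,~\cite{KW12}).

\subsection{Organization of the Paper}

Section~\ref{sec:lists} defines the problem and constructs the shortlists. Section~\ref{sec:single} presents the single-item auction and proves its surplus guarantee. Section~\ref{sec:main} combines the two into the mechanism for unit-demand and matroid-rank bidders. Section~\ref{sec:several} extends the analysis to several matroids, and Section~\ref{sec:discussion} lists open questions.

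\section{Shortlists from Greedy on a Sample}\label{sec:lists}

We first define the problem. There is a set $N=\{1,\dots,n\}$ of bidders and a finite set $M$ of items. Bidder $i$ has a private signal $s_i\in S_i$, where $0\in S_i\subseteq\Rp$. For a profile $s$ and a set $A\subseteq N$, let $s^A$ be the profile obtained by setting the signals outside $A$ to zero. We write $(t,s_{-i})$ for $s$ with its $i$th signal replaced by $t$, and $x_+$ for $\max\{x,0\}$.

\begin{definition}[SOS~\cite{EFFGK}]
A function $v:\prod_j S_j\to\Rp$ is \emph{SOS} if it is non-decreasing in every signal and, for every $i$, all $t\geq t'$ in $S_i$ and all $s'_{-i}\leq s_{-i}$ (coordinate-wise),
\[
v(t,s_{-i})-v(t',s_{-i})\leq v(t,s'_{-i})-v(t',s'_{-i}).
\]
\end{definition}

For each bidder $i$ we are given a matroid $(M,\cI_i)$ and an SOS function $v_{ia}$ for every item $a$. Her value for a bundle $T\subseteq M$ is the weighted matroid rank
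\begin{equation}\label{eq:valuation}
v_i(T;s)=\max\Big\{\sum_{a\in I}v_{ia}(s) : I\subseteq T,\ I\in\cI_i\Big\}.
\end{equation}
She is \emph{unit-demand} if $\cI_i$ consists of the sets of size at most one. We assume that every singleton is independent. This loses no generality, as a loop can be replaced by a free element of value zero. Note that we require SOS only for single items, which is weaker than requiring it for every bundle.

A deterministic mechanism maps reported signals to disjoint bundles $X_i(s)$ and payments $p_i(s)$. It is \emph{ex-post incentive compatible and individually rational} if for all $s$, $i$ and $t\in S_i$,
\[
v_i(X_i(s);s)-p_i(s)\geq\max\big\{0,\ v_i(X_i(t,s_{-i});s)-p_i(t,s_{-i})\big\}.
\]
A randomized mechanism is \emph{universally truthful} if it is a distribution over such mechanisms. Let $\ALG=\sum_i v_i(X_i(s);s)$, and let $\OPT$ be the maximum welfare of an allocation at $s$. The mechanism is a \emph{$c$-approximation} if $\E{\ALG}\geq\OPT/c$ at every profile $s$, where the expectation is over its coins.

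We use two consequences of SOS. The first is a standard property of submodular functions, which also underlies the sampling lemma of~\cite{EFFGK}.

\begin{lemma}\label{lem:sos}
Let $v$ be SOS and let $s$ be a profile.
\begin{enumerate}
\item[(a)] If a random set $A$ contains each bidder with probability at least $q$, then $\E{v(s^A)}\geq q\,v(s)$.
\item[(b)] If $i\notin A$, then $v(t,s_{-i})-v(t,s^A_{-i})\leq v(0,s_{-i})-v(s^A)$ for all $t\in S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j=v(s^{\{1,\dots,j\}})-v(s^{\{1,\dots,j-1\}})\geq0$. Adding the signals of $A$ in increasing order of index and applying SOS gives $v(s^A)\geq v(s^\emptyset)+\sum_{j\in A}m_j$. Since $v(s)=v(s^\emptyset)+\sum_j m_j$, part (a) follows by taking expectations. Part (b) is the SOS inequality with $t'=0$ and $s'_{-i}=s^A_{-i}$, rearranged.
\end{proof}

Let $\Lambda=\{2^j:j\in\mathbb{Z}\}$ be the set of \emph{levels}. Algorithm~\ref{alg:lists} gives the bidders three colors. Gray bidders supply the signals from which values are estimated. Red bidders form the sample on which greedy runs. Only blue bidders will receive items.

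\begin{algorithm}[ht]
\caption{Greedy-Based Shortlists}\label{alg:lists}
Color each bidder independently: gray with probability $1/2$, red with probability $1/4$, and blue with probability $1/4$. Let $G$ and $B$ be the gray and blue sets\;
$\pi_a\leftarrow0$ for every item $a$\tcp*{thresholds}
\For{$i\in N\setminus G$ in increasing order}{
 Let $h_{ia}(t)=v_{ia}(t,s^G_{-i})$ for $a\in M$ and $t\in S_i$\;
 \For{$\ell\in\Lambda$}{
  Order the items $a$ with $\pi_a<\ell$ so that the sets $\{t\in S_i:h_{ia}(t)\geq\ell\}$ are non-increasing by inclusion, breaking ties by index\;\label{line:order}
  Starting from $L_{i\ell}=\emptyset$, scan these items in order and add each one that keeps $L_{i\ell}\in\cI_i$\tcp*{a shortlist}
 }
 For each $a$, let $b_{ia}$ be the largest $\ell$ with $a\in L_{i\ell}$ and $h_{ia}(s_i)\geq\ell$, or $0$ if there is none\;
 \lIf{$i$ is red}{$\pi_a\leftarrow\max\{\pi_a,b_{ia}\}$ for every $a$}
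}
\Return{$B$ and the shortlists $L_{i\ell}$ for $i\in B$, $\ell\in\Lambda$}
\end{algorithm}

The order in line~\ref{line:order} exists because the sets in question are upward-closed subsets of the totally ordered set $S_i$, and hence are nested. The output of the algorithm does not depend on any blue signal. The bids $b_{ia}$ of blue bidders serve only for the analysis.

The next lemma shows that a single shortlist per level is good for every signal of the bidder. Let $\pi^i_a$ be the threshold of $a$ just before $i$ is processed. From now on, $\pi_a$ denotes the final threshold.

\begin{lemma}\label{lem:prefix}
Let $i\notin G$, $\ell\in\Lambda$ and $F=\{a:\pi^i_a<\ell\leq h_{ia}(s_i)\}$. Then $L_{i\ell}\cap F$ is a maximal independent subset of $F$. In particular, $|L_{i\ell}\cap F|\geq|I\cap F|$ for every $I\in\cI_i$.
\end{lemma}

\begin{proof}
If $a\in F$ and $a'$ precedes $a$ in line~\ref{line:order}, then $h_{ia'}(s_i)\geq\ell$, so $a'\in F$. Thus $F$ is a prefix of the order, and the scan selects a maximal independent subset of it. In a matroid, such a subset has maximum size.
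\end{proof}

Fix an optimal allocation $(O_i)_{i\in N}$ at $s$, with $O_i\in\cI_i$ for all $i$. Its estimated value is
\[
H=\sum_{i\notin G}\sum_{a\in O_i}h_{ia}(s_i).
\]
In the next two lemmas we condition on $G$, which determines $H$. Following~\cite{KNR}, we defer the remaining coins. The bids of $i$ are determined by the colors of the earlier bidders, and only then is $i$ colored red or blue, each with probability $1/2$. We use the identity
\begin{equation}\label{eq:levels}
(x'-x)_+=\sum_{\ell\in\Lambda:\ x<\ell\leq x'}\ell/2\qquad\text{for }x,x'\in\Lambda\cup\{0\}.
\end{equation}

\begin{lemma}\label{lem:greedy}
$\E{\sum_a\pi_a\mid G}\geq H/6$.
\end{lemma}

\begin{proof}
Let $\bar h_{ia}$ be $h_{ia}(s_i)$ rounded down to $\Lambda\cup\{0\}$, so that $\bar h_{ia}\geq h_{ia}(s_i)/2$. Let $\Delta_i=\sum_a(b_{ia}-\pi^i_a)_+$ be the amount by which $i$ raises the thresholds if she is red. In the notation of Lemma~\ref{lem:prefix}, every $a\in L_{i\ell}\cap F$ satisfies $\pi^i_a<\ell\leq b_{ia}$. Hence, by~\eqref{eq:levels} and that lemma,
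\begin{align}
\Delta_i&=\sum_{\ell\in\Lambda}\frac{\ell}{2}\,\big|\{a:\pi^i_a<\ell\leq b_{ia}\}\big|
\geq\sum_{\ell\in\Lambda}\frac{\ell}{2}\,\big|\{a\in O_i:\pi^i_a<\ell\leq\bar h_{ia}\}\big|\label{eq:increment}\\
&=\sum_{a\in O_i}(\bar h_{ia}-\pi^i_a)_+\geq\sum_{a\in O_i}(\bar h_{ia}-\pi_a).\notag
\end{align}
The sets $O_i$ are disjoint, so $\sum_{i\notin G}\Delta_i\geq H/2-\sum_a\pi_a$. Since $\Delta_i$ is determined before $i$ is colored,
\[
\E{\sum_a\pi_a\,\Big|\,G}=\frac12\,\E{\sum_{i\notin G}\Delta_i\,\Big|\,G}\geq\frac H4-\frac12\,\E{\sum_a\pi_a\,\Big|\,G}.
\]
Rearranging proves the lemma.
\end{proof}

We now pass from the sample to the blue bidders. Let $\beta_a=\max_{i\in B}b_{ia}$, where the maximum of the empty set is $0$.

\begin{lemma}\label{lem:blue}
For every item $a$, $\E{\beta_a\mid G}\geq\E{\pi_a\mid G}/2$.
\end{lemma}

\begin{proof}
Fix $\ell\in\Lambda$. Let $D_i$ be the event that $i$ is the first processed bidder with $b_{ia}\geq\ell$. These events are disjoint, and one of them occurs whenever $\pi_a\geq\ell$. As $D_i$ is determined before $i$ is colored,
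\[
\Pr[\beta_a\geq\ell\mid G]\geq\sum_{i\notin G}\Pr[D_i\text{ and }i\in B\mid G]=\frac12\sum_{i\notin G}\Pr[D_i\mid G]\geq\frac12\Pr[\pi_a\geq\ell\mid G].
\]
Multiply by $\ell/2$, sum over $\ell$, and apply~\eqref{eq:levels}.
\end{proof}

\begin{corollary}\label{cor:lists}
$\E{\sum_a\beta_a}\geq\OPT/48$.
\end{corollary}

\begin{proof}
A bidder $i$ is not gray with probability $1/2$. Conditioned on this, $h_{ia}(s_i)=v_{ia}(s^{G\cup\{i\}})$ has expectation at least $v_{ia}(s)/2$, by Lemma~\ref{lem:sos}(a). So $\E{H}\geq\OPT/4$, and Lemmas~\ref{lem:greedy} and~\ref{lem:blue} give $\E{\sum_a\beta_a}\geq\E{H}/12\geq\OPT/48$.
\end{proof}

\section{Single-Item Auctions with a Surplus Guarantee}\label{sec:single}

In this section there is one item and a fixed set $B\subseteq N$ of bidders who compete for it. Each $i\in B$ has an SOS value $v_i$ and a fixed \emph{score function} $\phi_i:\Rp\to\Rp$. By a score function we mean a non-decreasing function with $\phi_i(0)=0$ and
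\begin{equation}\label{eq:star}
\phi_i(cx)\geq c\,\phi_i(x)\qquad\text{for all }c\in[0,1],\ x\geq0.
\end{equation}
The \emph{score} of $i$ at a profile $s$ is $w_i(s)=\phi_i(v_i(s))$.

\begin{definition}[reserve and lead]
The \emph{reserve} $P(s)$ is the unique $P\geq0$ such that
\[
\sum_{i\in B}(w_i(s)-P)_+^2=P^2.
\]
The \emph{lead} of $i\in B$ is $y_i(s)=(1-P(s)/w_i(s))_+$ if $w_i(s)>0$, and $y_i(s)=0$ otherwise.
\end{definition}

The reserve is well defined: both sides of the equation are continuous in $P$, the left side is non-negative and non-increasing, and the right side increases strictly from $0$ to infinity. The left side is non-decreasing in every signal, and therefore so is $P(s)$.

\begin{lemma}\label{lem:reserve}
At every profile $s$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_{i\in B}y_i(s)^2w_i(s)^2=P(s)^2\geq\frac14\max_{i\in B}w_i(s)^2$.
\item[(b)] $\sum_{i\in B}y_i(s)^2\leq1$.
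\item[(c)] If a random set $A$ contains each bidder with probability at least $q$, then $\E{P(s^A)}\geq q\,P(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $s$. We have $y_iw_i=(w_i-P)_+$, which gives the equality in (a). The defining equation also gives $w_i-P\leq P$ for every $i$, and the inequality follows.

If $P=0$, all scores are zero and (b) and (c) are immediate. Otherwise let $u_i=(w_i-P)_+/P$, so that $\sum_iu_i^2=1$. Since $y_i\leq u_i$, we get (b).

For (c), the Cauchy--Schwarz inequality shows that at any profile $s'$,
\[
\sum_iu_i\big(w_i(s')-P(s')\big)\leq\Big(\sum_i\big(w_i(s')-P(s')\big)_+^2\Big)^{1/2}=P(s'),
\]
with equality for $s'=s$. That is,
\[
P(s')\geq\frac{\sum_iu_iw_i(s')}{1+\sum_iu_i},\qquad\text{with equality for }s'=s.
\]
It remains to check that $\E{w_i(s^A)}\geq q\,w_i(s)$ whenever $w_i(s)>0$. In this case $v_i(s)>0$, and~\eqref{eq:star} gives $w_i(s^A)\geq w_i(s)\,v_i(s^A)/v_i(s)$. Now apply Lemma~\ref{lem:sos}(a).
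\end{proof}

The auction appears as Algorithm~\ref{alg:single}. One may think of it as reading the signals of $B$ in decreasing order of the margins $Z_i$, and treating unread signals as zero. With probability one the margins smaller than $1$ are distinct, and we restrict the probability space to this event. A bidder with $Z_i=1$ never passes.

\begin{algorithm}[ht]
\caption{Single-Item Auction with Random Margins}\label{alg:single}
For each $i\in B$ draw $Z_i\in(0,1]$ independently, with $\Pr[Z_i<z]=z^2/32$ for $z\in[0,1]$ and $\Pr[Z_i=1]=31/32$\;
For $z\in(0,1]$ let $A(z)=N\setminus\{j\in B:Z_j<z\}$\;
Say that $i\in B$ \emph{passes} at a profile $s$ if $(1-Z_i)\,w_i\big(s^{A(Z_i)}\big)>P\big(s^{A(Z_i)\setminus\{i\}}\big)$\;
The \emph{holder} at $s$ is the passing bidder with the largest $Z_i$, if any bidder passes\;
For each $i\in B$ let $\theta_i=\sup\{v_i(t,s_{-i}):t\in S_i,\ i\text{ is not the holder at }(t,s_{-i})\}$, with $\sup\emptyset=0$\;
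\Return{the prices $\theta_i\in[0,\infty]$}
\end{algorithm}

The \emph{surplus} of $i$ is $\sigma_i=(v_i(s)-\theta_i)_+$.

\begin{lemma}\label{lem:unique}
For every realization of the margins, $\theta_i$ does not depend on $s_i$, and at most one bidder has a positive surplus.
\end{lemma}

\begin{proof}
The definition of $\theta_i$ refers only to $s_{-i}$. If $i$ is not the holder at $s$, then $t=s_i$ takes part in the supremum, so $\theta_i\geq v_i(s)$.
\end{proof}

Next, we show that the item is unlikely to be taken early, although the reserve is computed from only some of the signals.

\begin{lemma}\label{lem:pass}
At every profile $s$, the probability that some bidder passes is at most $3/8$.
\end{lemma}

\begin{proof}
If $P(s)=0$, then all scores vanish at $s$ and at every smaller profile, and nobody passes. Assume $P(s)>0$. Let $D$ be the event that
\[
P\big(s^{A(2^{-r})}\big)\geq(1-2^{-r-2})\,P(s)\qquad\text{for all integers }r\geq0.
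\]
The variable $1-P(s^{A(2^{-r})})/P(s)$ is non-negative, and by Lemma~\ref{lem:reserve}(c) its mean is at most $4^{-r}/32$. By Markov's inequality and a union bound, $D$ fails with probability at most
\[
\sum_{r\geq0}\frac{4^{-r}/32}{2^{-r-2}}=\frac14.
\]

Suppose that $D$ holds and $j$ passes. Choose $r$ with $2^{-r-1}\leq Z_j<2^{-r}$. Then $A(2^{-r})\subseteq A(Z_j)\setminus\{j\}$, and so
\[
(1-Z_j)\,w_j(s)>P\big(s^{A(2^{-r})}\big)\geq(1-Z_j/2)\,P(s).
\]
Since $1-Z_j\leq(1-Z_j/2)^2$, we get $P(s)/w_j(s)<1-Z_j/2$, that is, $Z_j<2y_j(s)$. By Lemma~\ref{lem:reserve}(b), the probability that this inequality holds for some $j$ is at most $\sum_j4y_j(s)^2/32\leq1/8$. Adding the two bounds proves the lemma.
\end{proof}

We can now prove the surplus guarantee.

\begin{lemma}\label{lem:surplus}
For every profile $s$, every $i\in B$ with $v_i(s)>0$ and every $\kappa\geq0$,
\[
\Pr[\sigma_i>\kappa]\geq\frac1{100}\left(y_i(s)-\frac{\kappa}{v_i(s)}\right)_+^2.
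\]
\end{lemma}

\begin{proof}
Write $v=v_i(s)$, $w=w_i(s)$, $y=y_i(s)$ and $z_0=\frac45(y-\kappa/v)$. We may assume $z_0>0$. Then $y>0$, so $w>0$ and $P(s)=(1-y)w$. Condition on $Z_i=z$ for some $z<z_0$, and note that $z<y\leq1$. Let $s'=(0,s_{-i})$ and $A=A(z)\setminus\{i\}$. We consider two events.

The first event is that no bidder $j\neq i$ passes at $s'$. The signal of $i$ is zero in $s'$, so this event does not depend on $Z_i$. By Lemma~\ref{lem:pass}, it fails with probability at most $3/8$.

The second event is that $v_i(s')-v_i(s^A)\leq zv/4$. The left side is non-negative. We have $s^A=(s')^{A(z)}$, and $A(z)$ contains each bidder with probability at least $1-z^2/32$. By Lemma~\ref{lem:sos}(a), the left side has mean at most $z^2v_i(s')/32\leq z^2v/32$. Thus the second event fails with probability at most $z/8\leq1/8$.

With probability at least $1/2$ both events hold, and we show that then $\sigma_i>\kappa$. Let $t\in S_i$ be such that $i$ is not the holder at $(t,s_{-i})$. The test of a bidder $j$ with $Z_j>z$ does not use the signal of $i$. By the first event, no such bidder passes at $(t,s_{-i})$. Hence $i$ herself does not pass. Writing $x=v_i(t,s^A_{-i})$, this means that
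\[
(1-z)\,\phi_i(x)\leq P(s^A)\leq P(s)=(1-y)\,w.
\]
As $z<y$, we get $\phi_i(x)<w=\phi_i(v)$, and so $x<v$. Now~\eqref{eq:star} gives $\phi_i(x)\geq wx/v$, and therefore
\[
x\leq v\cdot\frac{1-y}{1-z}=v\left(1-\frac{y-z}{1-z}\right)\leq v\,(1-y+z).
\]
By Lemma~\ref{lem:sos}(b) and the second event, $v_i(t,s_{-i})\leq x+zv/4\leq v(1-y+5z/4)$. This bound is non-negative and holds for every such $t$, so it also bounds $\theta_i$. Thus $\sigma_i\geq v(y-5z/4)>\kappa$.

To conclude,
\[
\Pr[\sigma_i>\kappa]\geq\frac12\Pr[Z_i<z_0]=\frac{z_0^2}{64}=\frac{(y-\kappa/v)^2}{100}.\qedhere
\]
\end{proof}

\section{Unit-Demand and Matroid-Rank Bidders}\label{sec:main}

We now return to the valuations~\eqref{eq:valuation}. The shortlists enter the single-item auctions through the score functions. For a blue bidder $i$ and an item $a$, define
\begin{equation}\label{eq:score}
\phi_{ia}(x)=\max\left\{\frac{\min\{x,\ell\}}{\sqrt{\ell}}:\ell\in\Lambda,\ a\in L_{i\ell}\right\},
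\end{equation}
and let $\phi_{ia}\equiv0$ if $a$ is on none of her shortlists. The maximum is attained, since the terms tend to zero as $\ell\to0$ and as $\ell\to\infty$. Each term is a score function, and hence so is $\phi_{ia}$. Moreover, $\phi_{ia}(x)^2\leq x$. Algorithm~\ref{alg:main} describes the mechanism.

\begin{algorithm}[ht]
\caption{Greedy-Based Mechanism for Interdependent Values}\label{alg:main}
Run Algorithm~\ref{alg:lists} on the reported signals, and define $\phi_{ia}$ by~\eqref{eq:score}\;
\For{each item $a$, with independent margins}{
 Run Algorithm~\ref{alg:single} on $B$ with the values $v_{ia}$ and the score functions $\phi_{ia}$\;
 Let $\theta_{ia}$ be the price for $i\in B$, and let $\sigma_{ia}=(v_{ia}(s)-\theta_{ia})_+$\;
}
\For{$i\in B$}{
 Give $i$ a set $X_i\in\cI_i$ of items with $\sigma_{ia}>0$ that maximizes $\sum_{a\in X_i}\sigma_{ia}$, breaking ties by a fixed rule\;
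 Charge her $\sum_{a\in X_i}\theta_{ia}$\;
}
Gray and red bidders receive nothing and pay nothing\;
\end{algorithm}

\begin{lemma}\label{lem:truthful}
Algorithm~\ref{alg:main} allocates disjoint bundles and is universally truthful.
\end{lemma}

\begin{proof}
Fix the colors and all the margins. The bundles are disjoint by Lemma~\ref{lem:unique}. Gray and red bidders have utility zero whatever they report. Let $i$ be blue. The score functions do not depend on her report, and so by Lemma~\ref{lem:unique} neither do her prices. Any report gives her some $J\in\cI_i$, and her utility is then $\sum_{a\in J}(v_{ia}(s)-\theta_{ia})$. The truthful report maximizes this expression over all $J\in\cI_i$, including $J=\emptyset$.
\end{proof}

For the welfare analysis, fix the profile $s$ and the colors. Let $w_{ia}$ and $y_{ia}$ be the score and the lead of $i$ at $s$ in the auction for $a$. In the next two lemmas we also fix a blue bidder $i$ and omit her index, writing $v_a=v_{ia}(s)$, $X=X_i$, and so on. Let $V=\sum_{a\in X}v_a$ be the value she receives, let $\sigma(J)=\sum_{a\in J}\sigma_a$, and let $M'=\{a:w_a>0\}$. Every $a\in M'$ has $v_a>0$.

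We define the \emph{opportunity cost} of an item $a$ by
\[
\kappa_a=\max\{\sigma(J):a\notin J,\ J\in\cI\}-\max\{\sigma(J):a\notin J,\ J\cup\{a\}\in\cI\}.
\]
It is non-negative and depends only on the auctions for the other items. If $\sigma_a>\kappa_a$, then some independent set that contains $a$ has a larger surplus than every independent set that avoids $a$, and so $a\in X$.

For $a\in M'$, let $\ell_a$ be a level that attains the maximum in~\eqref{eq:score} at $x=v_a$. The next lemma uses the fact that the items with $\ell_a=\ell$ lie on one shortlist, and therefore form an independent set.

\begin{lemma}\label{lem:waste}
For every realization of the margins, $\displaystyle\sum_{a\in M'}\frac{\min\{\kappa_a,\ell_a\}^2}{\ell_a}\leq4V$.
\end{lemma}

\begin{proof}
For each item $a$ we choose a set $R_a\subseteq X$ of size at most one, as follows. If $a\in X$, let $R_a=\{a\}$. If $a\notin X$ and $X\cup\{a\}\in\cI$, let $R_a=\emptyset$. Otherwise, $X\cup\{a\}$ contains a unique circuit $C$, and $R_a$ consists of an element of $C\setminus\{a\}$ with the smallest surplus. Let $\lambda_a=\sigma(R_a)$.

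In all cases $J=X\setminus R_a$ satisfies $a\notin J$ and $J\cup\{a\}\in\cI$. Since $X$ has the maximum surplus among all independent sets,
\[
\kappa_a\leq\sigma(X)-\sigma(X\setminus R_a)=\lambda_a.
\]

For $u>0$ let $X(u)=\{a\in X:\sigma_a\geq u\}$. If $\lambda_a\geq u$, then either $a\in X(u)$ or $a$ closes a circuit with elements of $X(u)$. In both cases $a$ is spanned by $X(u)$. An independent set has at most $|X(u)|$ elements in this span. Hence, for every level $\ell$,
\[
\big|\{a\in M':\ell_a=\ell,\ \lambda_a\geq u\}\big|\leq|X(u)|.
\]
We now write $\min\{\lambda_a,\ell_a\}^2$ as $\int_0^{\min\{\lambda_a,\ell_a\}}2u\,du$, and use $\sum_{\ell\in\Lambda:\,\ell\geq u}2u/\ell\leq4$. This gives
\begin{align}
\sum_{a\in M'}\frac{\min\{\lambda_a,\ell_a\}^2}{\ell_a}
&=\int_0^\infty\sum_{\ell\in\Lambda:\,\ell\geq u}\frac{2u}{\ell}\,\big|\{a\in M':\ell_a=\ell,\ \lambda_a\geq u\}\big|\,du\label{eq:lambda}\\
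&\leq4\int_0^\infty|X(u)|\,du=4\sigma(X)\leq4V.\notag
\end{align}
Since $\kappa_a\leq\lambda_a$, the lemma follows.
\end{proof}

Next, we bound the expected value of the bidder in terms of her leads. Here the expectation is over the margins only.

\begin{lemma}\label{lem:bidder}
$\E{V}\geq\frac1{144}\sum_{a\in M}y_a^2w_a^2$.
\end{lemma}

\begin{proof}
Only the items of $M'$ contribute to the sum. For $a\in M'$ we split $y_aw_a=f_a+g_a$, where
\[
f_a=(y_a-\kappa_a/v_a)_+\,w_a\qquad\text{and}\qquad g_a=\min\{y_a,\kappa_a/v_a\}\,w_a.
\]
The auctions use independent margins, so $\sigma_a$ is independent of $\kappa_a$. Applying Lemma~\ref{lem:surplus} conditioned on $\kappa_a$, and using $v_a\geq w_a^2$, we obtain
\begin{equation}\label{eq:sold}
\E{V}\geq\sum_{a\in M'}v_a\Pr[\sigma_a>\kappa_a]\geq\frac1{100}\,\E{\sum_{a\in M'}f_a^2}.
\end{equation}
For the second part we have
\begin{equation}\label{eq:unsold}
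g_a\leq\min\left\{1,\frac{\kappa_a}{v_a}\right\}\cdot\frac{\min\{v_a,\ell_a\}}{\sqrt{\ell_a}}\leq\frac{\min\{\kappa_a,\ell_a\}}{\sqrt{\ell_a}},
\end{equation}
and so $\sum_ag_a^2\leq4V$ by Lemma~\ref{lem:waste}. The numbers $y_aw_a$ do not depend on the margins. By the triangle inequality in $L^2$,
\[
\Big(\sum_{a\in M'}y_a^2w_a^2\Big)^{1/2}\leq\E{\sum_{a\in M'}f_a^2}^{1/2}+\E{\sum_{a\in M'}g_a^2}^{1/2}\leq(10+2)\sqrt{\E{V}}.\qedhere
\]
\end{proof}

It remains to sum over the bidders.

\begin{theorem}\label{thm:main}
For bidders with single-dimensional signals and weighted matroid-rank valuations with SOS item values, Algorithm~\ref{alg:main} is a universally truthful $27648$-approximation.
\end{theorem}

\begin{proof}
Truthfulness is Lemma~\ref{lem:truthful}. Fix the colors. If $\beta_a=\ell>0$, then some blue bidder $i$ has $a\in L_{i\ell}$ and $v_{ia}(s)\geq h_{ia}(s_i)\geq\ell$. By~\eqref{eq:score}, her score satisfies $w_{ia}^2\geq\ell$. Thus $\max_{i\in B}w_{ia}^2\geq\beta_a$ for every item. Lemmas~\ref{lem:bidder} and~\ref{lem:reserve}(a) now give
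\[
\E{\ALG\mid\text{colors}}\geq\frac1{144}\sum_{a\in M}\sum_{i\in B}y_{ia}^2w_{ia}^2\geq\frac1{576}\sum_{a\in M}\beta_a.
\]
By Corollary~\ref{cor:lists}, $\E{\ALG}\geq\OPT/(576\cdot48)=\OPT/27648$.
\end{proof}

\begin{corollary}\label{cor:unit}
For unit-demand bidders with single-dimensional signals and SOS valuations, there is a universally truthful constant-factor approximation to the optimal welfare, without any separability assumption.
\end{corollary}

\section{Bidders with Several Matroid Constraints}\label{sec:several}

We now let each $\cI_i$ in~\eqref{eq:valuation} be the intersection of $d$ matroids on $M$. For example, with $d=2$ the items may be the edges of a bipartite graph, of which the bidder can use only a matching. As before, we may assume that all singletons are feasible. The three algorithms are unchanged. The matroid property was used only in the last sentence of Lemma~\ref{lem:prefix} and in Lemma~\ref{lem:waste}. All other steps hold for any downward-closed family.

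\begin{theorem}\label{thm:several}
If each $\cI_i$ is the intersection of $d$ matroids, then Algorithm~\ref{alg:main} is a universally truthful $256(2d+1)(d+5)^2$-approximation.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:prefix}, the set $L_{i\ell}\cap F$ is still a maximal feasible subset of $F$. So every element of $F$ is spanned by it in at least one of the $d$ matroids, and hence $|I\cap F|\leq d\,|L_{i\ell}\cap F|$ for all $I\in\cI_i$. The first inequality in~\eqref{eq:increment} therefore loses a factor of $d$. The proof of Lemma~\ref{lem:greedy} gives
\[
\E{\sum_a\pi_a\,\Big|\,G}\geq\frac1{2d}\left(\frac H2-\E{\sum_a\pi_a\,\Big|\,G}\right),
\]
that is, $\E{\sum_a\pi_a\mid G}\geq H/(4d+2)$. As in Corollary~\ref{cor:lists}, we get $\E{\sum_a\beta_a}\geq\OPT/(16(2d+1))$.

Next, fix a blue bidder. Her bundle $X$ and her shortlists are independent in each of the matroids. For $j=1,\dots,d$, define $R_a^j$ and $\lambda_a^j$ as in the proof of Lemma~\ref{lem:waste}, with respect to the $j$th matroid. The derivation of~\eqref{eq:lambda} uses the independence of $X$ but not its optimality, so it holds for each $j$. The set $J=X\setminus\bigcup_jR^j_a$ avoids $a$, and $J\cup\{a\}$ is independent in all the matroids. Hence $\kappa_a\leq\sum_j\lambda_a^j$. By~\eqref{eq:unsold} and the triangle inequality,
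\[
\Big(\sum_{a\in M'}g_a^2\Big)^{1/2}\leq\sum_{j=1}^d\Big(\sum_{a\in M'}\frac{\min\{\lambda^j_a,\ell_a\}^2}{\ell_a}\Big)^{1/2}\leq2d\sqrt V.
\]
Together with~\eqref{eq:sold}, this proves Lemma~\ref{lem:bidder} with $(10+2d)^2$ in place of $144$. The proof of Theorem~\ref{thm:main} then yields the ratio $(10+2d)^2\cdot4\cdot16(2d+1)=256(2d+1)(d+5)^2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that, with single-dimensional signals, SOS alone suffices for a truthful constant-factor approximation in matching markets and for matroid-rank bidders. Greedy on a sample decides which items a bidder competes for, and the surplus guarantee then allows the items to be priced independently.

Our constant is far from the known lower bound of $3$ for universally truthful mechanisms~\cite{Fel26}, and the optimal ratio remains to be determined. We have also not analyzed the running time, which depends on how the signal sets and the valuations are represented.

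Two extensions lie beyond our proof. The first is to unit-demand bidders who hold a separate signal for each item. The sets in line~\ref{line:order} of Algorithm~\ref{alg:lists} are then no longer nested, and one shortlist per level cannot serve all the signals of a bidder. The second is to submodular or XOS bidders with single-dimensional signals. Their values need not be additive on the bundles they receive, so a price set by the stand-alone value of an item may be far above its marginal value.

\end{document}
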